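# A Counting Proof of the Ziv-Zakai Lower Bounds on the MMSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the general Ziv-Zakai bound (ZZB) of Jeong, Dytso, and Cardone, which allows any prior, any channel, any number $\mathsf M\ge2$ of hypotheses, and a parameter in a Hilbert space. The proof counts errors: among $\mathsf M$ translated decisions made from a single estimate, at least one is always correct, and all are correct when the estimate is close.

In the first part, it is shown that this count yields the ZZB, with and without the valley-filling function, as well as the single-point ZZB (SZZB). In the second part, the low-noise tightness of the ZZB for mixed priors in Gaussian noise is reproved without using known results on the MMSE. The same argument gives the exact low-noise constant of the SZZB, which confirms a conjecture of the same authors.

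## I. Introduction

The minimum mean squared error (MMSE) of a Bayesian problem can rarely be computed, so lower bounds are used in its place. One family of bounds comes from the Cauchy-Schwarz inequality [13], and a second from information divergences [14]. A third family, which is the subject of this paper, compares estimation with hypothesis testing. It originates with Ziv and Zakai [3] and was sharpened in [4], [5].

For a scalar $X$ with density $f_X$, the Ziv-Zakai bound (ZZB) reads

$$
\mathbb E[(\hat X-X)^2]\ge\int_0^\infty\frac t2\,\mathcal V_t\left\{\int \big(f_X(x)+f_X(x+t)\big)P_e(x,x+t)\,{\rm d}x\right\}{\rm d}t .
$$

Here $P_e(x,x+t)$ is the Bayes error for testing $X=x$ against $X=x+t$, and $\mathcal V_t$ is the valley-filling function. A weaker version omits $\mathcal V_t$, and the single-point ZZB (SZZB) uses only one value of $t$. Bell and coauthors [6], [7] extended the ZZB to vectors and to $\mathsf M$ hypotheses. Jeong, Dytso, and Cardone [1], [2] removed the need for a density. Their main theorem [1, Thms. 1 and 6] holds for every joint distribution, and they prove an SZZB of the same generality [1, Thms. 2 and 7].

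The proof in [1], which follows [6], splits the tail probability of the error into two one-sided terms and writes their sum $\mathsf M-1$ times. It then translates each of the $2(\mathsf M-1)$ integrals and regroups them into the error probability of a test. The SZZB requires a second, longer computation with a different test. The binary derivations in [8], [9] also split and translate. Other routes lead to related bounds: Routtenberg and Tabrikian [10] use the reverse Hölder inequality for a continuous scalar parameter, and Meyer et al. [11] compare quantum estimation with a test among well-separated shifts.

Two questions arise. First, *can the splitting and regrouping be avoided for every $\mathsf M$?* Second, *does the SZZB need a proof of its own?* We show that one counting inequality gives all three bounds.

### A. Contributions and Organization

- In Section II, we recall the definitions of [1].
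- In Section III, Lemma 1 states the counting inequality. Integrating it gives the ZZB (Theorem 1), and averaging it over a constant bias gives the SZZB (Theorem 2). Both theorems have the full generality of [1].
- In Section IV, Theorem 3 recovers the low-noise result [1, Thm. 4] and determines the limit that [1, Prop. 2] leaves open.
- In Section V, we show that the count is sharp and separate what is new from what is borrowed.
- Section VI concludes. All proofs are in the appendices, and none uses a result of [1].

## II. Preliminaries and Problem Formulation

### A. Notation

We write $[0:n]=\{0,\dots,n\}$, $\#$ for cardinality, $\mathbb 1\{\cdot\}$ for an indicator, and $\mathbf e_i$ for the $i$th standard basis vector. The standard Gaussian tail function is $Q$. The valley-filling function is $\mathcal V_t\{f(t)\}=\sup_{u\ge t}f(u)$.

A supremum over an empty set is zero. If a nonnegative integrand is not known to be measurable, its upper integral is meant, which can only strengthen a lower bound on the MMSE.

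### B. Problem Formulation

The parameter $\mathbf X$ takes values in a real Hilbert space $\mathcal X$. The observation $\mathbf Y$ takes values in a measurable space $\mathcal Y$. The prior $P_{\mathbf X}$ and the channel $P_{\mathbf Y|\mathbf X}$ are arbitrary. An estimator is a measurable function of $\mathbf Y$. For $\mathcal X=\mathbb R^d$, let

$$
{\rm mmse}(\mathbf X|\mathbf Y)=\inf_\phi\mathbb E\big[\|\phi(\mathbf Y)-\mathbf X\|^2\big].
$$

The conditional mean attains the infimum when $\mathbf X$ is integrable, but we make no moment assumption.

**Definition 1.** For $\mathcal U=\{\mathbf u_k\}_{k=0}^{\mathsf M-1}\subset\mathcal X$, let

$$
\mu_{\mathcal U}=\sum_{k=0}^{\mathsf M-1}P_{\mathbf X-\mathbf u_k},\qquad p_k=\frac{{\rm d}P_{\mathbf X-\mathbf u_k}}{{\rm d}\mu_{\mathcal U}} .
$$

We denote by $P_e(\mathbf x;\mathcal U)$ the minimum error probability for deciding among the hypotheses

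$$
\mathcal H_k:\ \mathbf Y\sim P_{\mathbf Y|\mathbf X=\mathbf x+\mathbf u_k},\qquad \Pr(\mathcal H_k)=p_k(\mathbf x),\qquad k\in[0:\mathsf M-1].\qquad\square
$$

**Definition 2.** For $t>0$, $\mathbf a\in\mathcal X$, and an integer $\mathsf M\ge2$, let

$$
\mathsf h_{\mathsf M}(t,\mathbf a)=\sup_{\mathcal U:\ \langle\mathbf a,\mathbf u_k\rangle=kt\ \forall k}\ \int P_e(\mathbf x;\mathcal U)\,\mu_{\mathcal U}({\rm d}\mathbf x).\qquad\square
$$

These are the definitions of [1], with the dependence on $P_{\mathbf X,\mathbf Y}$ suppressed.

## III. Ziv-Zakai Bounds

### A. The Counting Inequality

**Lemma 1.** *Let $g:\mathcal Y\to\mathbb R$ be measurable, and let $Z=g(\mathbf Y)-\langle\mathbf a,\mathbf X\rangle$. For every $t>0$ and $\mathsf M\ge2$,*

$$
\mathsf h_{\mathsf M}(t,\mathbf a)\le(\mathsf M-1)\Pr\left(|Z|\ge\frac t2\right).\tag{1}
$$

*Proof:* See Appendix A-A. ∎

**Remark 1.** The lemma has a communication interpretation. Draw $K$ uniformly from $[0:\mathsf M-1]$, independently of $(\mathbf X,\mathbf Y)$, and reveal $\mathbf X-\mathbf u_K$ together with $\mathbf Y$. A receiver can then compute $Kt+Z$, which is an $\mathsf M$-ary pulse amplitude signal in additive noise $Z$. The two outer symbols can be mistaken in only one direction. This produces the factor $\mathsf M-1$, as in the textbook symbol error formula [15]. $\square$

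### B. General Forms of the Bounds

**Theorem 1** ([1, Thms. 1 and 6]). *For every $\mathbf a\in\mathcal X$, every estimator $\phi:\mathcal Y\to\mathcal X$, and every integer $\mathsf M\ge2$,*

$$
\mathbb E\big[\langle\mathbf a,\phi(\mathbf Y)-\mathbf X\rangle^2\big]\ge\int_0^\infty\frac t2\,\mathcal V_t\left\{\frac{\mathsf h_{\mathsf M}(t,\mathbf a)}{\mathsf M-1}\right\}{\rm d}t.\tag{2}
$$

*In particular, for $\mathcal X=\mathbb R^d$,*

$$
{\rm mmse}(\mathbf X|\mathbf Y)\ge\overline{\mathsf{ZZ}}(\mathsf M)\ge\mathsf{ZZ}(\mathsf M),
$$

*where*

$$
\overline{\mathsf{ZZ}}(\mathsf M)=\sum_{i=1}^d\int_0^\infty\frac t2\,\mathcal V_t\left\{\frac{\mathsf h_{\mathsf M}(t,\mathbf e_i)}{\mathsf M-1}\right\}{\rm d}t,\qquad
\mathsf{ZZ}(\mathsf M)=\sum_{i=1}^d\int_0^\infty\frac t2\,\frac{\mathsf h_{\mathsf M}(t,\mathbf e_i)}{\mathsf M-1}\,{\rm d}t .
$$

*Proof:* See Appendix A-B. ∎

The left side of (1) does not change when a constant is added to $g$. This freedom gives the single-point bound.

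**Theorem 2** ([1, Thms. 2 and 7]). *In the setting of Theorem 1,*

$$
\mathbb E\big[\langle\mathbf a,\phi(\mathbf Y)-\mathbf X\rangle^2\big]\ge\sup_{\Delta>0}\frac{\Delta^2\,\mathsf h_{\mathsf M}(\Delta,\mathbf a)}{2(\mathsf M-1)}.\tag{3}
$$

*In particular, for $\mathcal X=\mathbb R^d$,*

$$
{\rm mmse}(\mathbf X|\mathbf Y)\ge\mathsf{ZZ}_{\rm sp}(\mathsf M):=\sum_{i=1}^d\sup_{\Delta>0}\frac{\Delta^2\,\mathsf h_{\mathsf M}(\Delta,\mathbf e_i)}{2(\mathsf M-1)}.
$$

*Proof:* See Appendix A-C. ∎

## IV. Low-Noise Asymptotics

Let $\mathcal X=\mathbb R^d$ and

$$
\mathbf Y=\mathbf X+\sqrt\eta\,\mathbf G,\qquad P_{\mathbf X}=\alpha P_C+(1-\alpha)P_D,\qquad 0\le\alpha\le1,\tag{4}
$$

where $\mathbf G\sim\mathcal N(\mathbf 0,I_d)$ is independent of $\mathbf X$, $P_C$ has a Lebesgue density $f$, and $P_D$ is discrete. Set $\gamma=4\sup_{s>0}s^2Q(s)\approx0.66$.

**Theorem 3.** *Under (4),*

$$
\lim_{\eta\to0}\frac{\mathsf{ZZ}(2)}\eta=\lim_{\eta\to0}\frac{{\rm mmse}(\mathbf X|\mathbf Y)}\eta=\alpha d,\qquad
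\lim_{\eta\to0}\frac{\mathsf{ZZ}_{\rm sp}(2)}\eta=\gamma\alpha d .
$$

*Proof:* See Appendix B. ∎

**Remark 2.** The limit for the ZZB is [1, Thm. 4]. The limit for the MMSE goes back to Wu and Verdú [12]; it is quoted in [1] and proved here.

For the SZZB, [1, Prop. 2] gives the range $[\gamma\alpha d,\alpha d]$. Its authors show that a Gaussian prior attains the lower end, and they conjecture that the upper inequality is strict. By Theorem 3, every prior in (4) attains the lower end. Since $sQ(s)\le e^{-s^2/2}/\sqrt{2\pi}$, we have $\gamma\le4/\sqrt{2\pi e}<1$. The conjecture therefore holds whenever $\alpha>0$. $\square$

## V. Properties and Comparison

### A. Sharpness of the Count

**Example 1.** As in [1, Example 3], let $X$ be uniform on $[0,1]$ and let the observation carry no information. Take $\mathbf a=1$, $g=1/2$, and $0<t\le1$. The intervals $[-kt,1-kt]$, $k\in[0:\mathsf M-1]$, cover a set of length $1+(\mathsf M-1)t$. Hence

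$$
\mathsf h_{\mathsf M}(t,1)=\mathsf M-1-(\mathsf M-1)t=(\mathsf M-1)\Pr(|Z|\ge t/2),
$$

and (1) is an equality for every $\mathsf M$. $\square$

### B. Comparison with Other Proofs

Several ingredients are borrowed.

- The nearest-point rule is the one used in [1], following [6].
- The tail integral and valley filling go back to [4], [5].
- The triangular distribution in Appendix A-C is the weight $\min\{t,2\Delta-t\}$ of [1], normalized and recentered.
- The lower bound in Appendix B uses the familiar reduction to equally likely hypotheses [7], [8].
- Shifting the parameter to express several hypotheses through one success probability also underlies [11, Thm. 10]. In the present setting, comparing disjoint windows in that way gives (1) with $\mathsf M$ in place of $\mathsf M-1$.

What we believe to be new is the evaluation of the rule. All $\mathsf M$ decisions are placed on the same realization of $(\mathbf X,\mathbf Y)$, and their errors are counted before any expectation is taken. This removes the one-sided tails, their $\mathsf M-1$ copies, and the regrouping of thresholds by hypothesis. Ties need no attention, although they can have positive probability for discrete priors. The SZZB becomes a corollary of (1), with no second analysis of a test.

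## VI. Conclusion

The three Ziv-Zakai bounds of [1] follow, in full generality, from counting the errors of $\mathsf M$ translated decisions. The resulting inequality also fixes the low-noise constant of the SZZB for mixed priors. Since (1) holds for every bias, it limits the probability that the error falls in any open interval of length $t$. An interesting direction is to find the smallest mean squared error compatible with all of these constraints at once, which would dominate both the ZZB and the SZZB.

## Appendix A: Proofs of the General Bounds

### A. Proof of Lemma 1

Fix $\mathcal U$ with $\langle\mathbf a,\mathbf u_k\rangle=kt$ for all $k$. Let $\psi(\mathbf x,\mathbf y)$ be the smallest $k\in[0:\mathsf M-1]$ for which $kt$ is nearest to $g(\mathbf y)-\langle\mathbf a,\mathbf x\rangle$. Then

$$
\begin{aligned}
\int P_e(\mathbf x;\mathcal U)\,\mu_{\mathcal U}({\rm d}\mathbf x)
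&\overset{\rm(a)}\le\sum_{k}\int\Pr\big(\psi(\mathbf x,\mathbf Y)\ne k\mid\mathbf X=\mathbf x+\mathbf u_k\big)\,P_{\mathbf X-\mathbf u_k}({\rm d}\mathbf x)\\
&\overset{\rm(b)}=\mathbb E\big[\#\{k:\psi(\mathbf X-\mathbf u_k,\mathbf Y)\ne k\}\big].
\end{aligned}
$$

Here (a) holds because $\psi(\mathbf x,\cdot)$ is a decision rule for the test in Definition 1 and $p_k\,{\rm d}\mu_{\mathcal U}={\rm d}P_{\mathbf X-\mathbf u_k}$. Step (b) is the law of total probability.

At $(\mathbf X-\mathbf u_k,\mathbf Y)$, the rule rounds $kt+Z$ to the grid $\{0,t,\dots,(\mathsf M-1)t\}$. If $|Z|<t/2$, it returns $k$ for every $k$. In all cases it returns $k$ for at least one $k$, namely $k=\mathsf M-1$ if $Z\ge0$ and $k=0$ if $Z<0$. The count is therefore at most $(\mathsf M-1)\,\mathbb 1\{|Z|\ge t/2\}$. Taking the expectation and then the supremum over $\mathcal U$ gives (1). ∎

### B. Proof of Theorem 1

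Take $g=\langle\mathbf a,\phi\rangle$. The right side of (1) is non-increasing in $t$, so it also bounds $\mathcal V_t\{\mathsf h_{\mathsf M}(t,\mathbf a)\}$. Now (2) follows from

$$
\mathbb E[Z^2]=\mathbb E\int_0^{2|Z|}\frac t2\,{\rm d}t=\int_0^\infty\frac t2\Pr\left(|Z|\ge\frac t2\right){\rm d}t .
$$

For $\mathcal X=\mathbb R^d$, sum over $\mathbf a=\mathbf e_1,\dots,\mathbf e_d$, take the infimum over $\phi$, and use $\mathcal V_t\{\mathsf h_{\mathsf M}\}\ge\mathsf h_{\mathsf M}$. ∎

### C. Proof of Theorem 2

Keep $g=\langle\mathbf a,\phi\rangle$ and fix $\Delta>0$. Let $S=\frac\Delta2(U_1+U_2-1)$, where $U_1,U_2$ are uniform on $[0,1]$ and independent of each other and of $(\mathbf X,\mathbf Y)$. Since $S$ is symmetric and $|S|<\Delta/2$ almost surely, every real $z$ satisfies

$$
\Pr\left(|z-S|\ge\frac\Delta2\right)=\Pr\left(U_1+U_2\le\frac{2|z|}\Delta\right)\le\frac{2z^2}{\Delta^2}.
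$$

The last step bounds the probability by the area of a triangle. Apply Lemma 1 to $g-s$ and average over $s\sim P_S$:

$$
\frac{\mathsf h_{\mathsf M}(\Delta,\mathbf a)}{\mathsf M-1}\le\Pr\left(|Z-S|\ge\frac\Delta2\right)\le\frac{2\,\mathbb E[Z^2]}{\Delta^2}.
$$

This proves (3). The MMSE statement follows by summing over coordinates, as before. ∎

## Appendix B: Proof of Theorem 3

### A. Lower Bounds

Fix $i$ and $s>0$, and take $\mathbf u_0=\mathbf 0$ and $\mathbf u_1=2s\sqrt\eta\,\mathbf e_i$. If $\varphi$ denotes the density of the noise, then

$$
\begin{aligned}
P_e(\mathbf x;\mathcal U)&=\int\min_{k}\big\{p_k(\mathbf x)\,\varphi(\mathbf y-\mathbf x-\mathbf u_k)\big\}\,{\rm d}\mathbf y\\
&\ge\min_k p_k(\mathbf x)\int\min_k\varphi(\mathbf y-\mathbf u_k)\,{\rm d}\mathbf y=2Q(s)\min_kp_k(\mathbf x).
\end{aligned}
$$

The measure $\alpha\min\{f(\mathbf x),f(\mathbf x+\mathbf u_1)\}\,{\rm d}\mathbf x$ is at most each of $P_{\mathbf X}$ and $P_{\mathbf X-\mathbf u_1}$. Its density with respect to $\mu_{\mathcal U}$ is thus at most $\min_kp_k$. Hence

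$$
\mathsf h_2(2s\sqrt\eta,\mathbf e_i)\ge2\alpha Q(s)\int\min\{f(\mathbf x),f(\mathbf x+\mathbf u_1)\}\,{\rm d}\mathbf x\ \longrightarrow\ 2\alpha Q(s)
$$

as $\eta\to0$, because translation is continuous in $L^1$. Substituting $t=2s\sqrt\eta$ and applying Fatou's lemma gives

$$
\liminf_{\eta\to0}\frac{\mathsf{ZZ}(2)}\eta\ge d\int_0^\infty4\alpha sQ(s)\,{\rm d}s=\alpha d.\tag{5}
$$

Choosing $\Delta=2s\sqrt\eta$ in the SZZB and then optimizing over $s$ gives

$$
\liminf_{\eta\to0}\frac{\mathsf{ZZ}_{\rm sp}(2)}\eta\ge d\sup_{s>0}4\alpha s^2Q(s)=\gamma\alpha d.\tag{6}
$$

### B. Upper Bounds

Let $\mathcal A$ be a countable set carrying $P_D$, so that $\Pr(\mathbf X\notin\mathcal A)=\alpha$. Put $\mathbf W=\mathbf G\,\mathbb 1\{\mathbf X\notin\mathcal A\}$. We claim that there are estimators $\phi_\eta$ with

$$
\mathbf W_\eta:=\frac{\phi_\eta(\mathbf Y)-\mathbf X}{\sqrt\eta}\longrightarrow\mathbf W\quad\text{in }L^2 .\tag{7}
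$$

Fix a nonempty finite set $\mathcal F\subset\mathcal A$ and $R>0$. Consider the estimator that outputs a point of $\mathcal F$ nearest to $\mathbf Y$ if that point is within distance $R\sqrt\eta$, and outputs $\mathbf Y$ otherwise. Its error divided by $\sqrt\eta$ has norm at most $\|\mathbf G\|+R$. For each outcome $(\mathbf X,\mathbf G)$, once $\eta$ is small enough, this normalized error equals

$$
\mathbf G\,\mathbb 1\{\mathbf X\notin\mathcal F\ \text{or}\ \|\mathbf G\|>R\}.
$$

By dominated convergence, it tends to this vector in $L^2$. The vector in turn tends to $\mathbf W$ in $L^2$ as $\mathcal F\uparrow\mathcal A$ and $R\to\infty$. Thus $\inf_\phi\mathbb E\|(\phi(\mathbf Y)-\mathbf X)/\sqrt\eta-\mathbf W\|^2\to0$, which proves (7).

By (7), $\limsup_{\eta\to0}{\rm mmse}(\mathbf X|\mathbf Y)/\eta\le\mathbb E\|\mathbf W\|^2=\alpha d$. Together with (5) and Theorem 1, this proves the first two limits.

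Finally, fix $\delta\in(0,1)$ and write $\Delta=2s\sqrt\eta$. Then

$$
\begin{aligned}
\frac{\Delta^2\,\mathsf h_2(\Delta,\mathbf e_i)}{2\eta}
&\overset{\rm(a)}\le2s^2\Pr\big(|W_{\eta,i}|\ge s\big)\\
&\overset{\rm(b)}\le2s^2\Pr\big(|W_i|\ge(1-\delta)s\big)+\frac2{\delta^2}\,\mathbb E\big[(W_{\eta,i}-W_i)^2\big]\\
&\overset{\rm(c)}\le\frac{\gamma\alpha}{(1-\delta)^2}+\frac2{\delta^2}\,\mathbb E\big[(W_{\eta,i}-W_i)^2\big].
\end{aligned}
$$

Here (a) is Lemma 1 for the $i$th coordinate of $\phi_\eta$, (b) is the union bound followed by Markov's inequality, and (c) uses $\Pr(|W_i|\ge r)=2\alpha Q(r)$ for $r>0$. The last line does not depend on $s$. Take the supremum over $s$, sum over $i$, let $\eta\to0$, and then let $\delta\to0$. This gives $\limsup_{\eta\to0}\mathsf{ZZ}_{\rm sp}(2)/\eta\le\gamma\alpha d$, which matches (6). ∎
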